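\documentclass[a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=22cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\dr}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the variation of the renormalized volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalized volume of convex co-compact hyperbolic 3-manifolds is a
K\"ahler potential for the Weil--Petersson metric, and its differential is
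given by a Schwarzian derivative. Krasnov and Schlenker approached these
facts through a Schl\"afli formula written in terms of data at infinity. We
give a short proof of that formula and of both facts, with no restriction to
quasi-Fuchsian manifolds. The proof consists in differentiating the structure
equation of a moving frame and applying Stokes' theorem twice. In such a frame
the passage from a surface to infinity is a linear substitution with constant
coefficients.
\end{abstract}

\section{Introduction}

\paragraph{The renormalized volume.}

Let $M$ be an oriented convex co-compact hyperbolic 3-manifold of infinite
volume. A finite quantity can be obtained by exhausting $M$ with the
$\rho$-neighborhoods of a compact convex subset $N$ and discarding the
divergent terms in their volume, a procedure which comes from the AdS/CFT
correspondence \cite{HS,K1}. Up to a topological constant, the result is the
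$W$-volume of Krasnov and Schlenker \cite{KS}, see also \cite{E2}:
$$ W(N)=V(N)-\frac14\int_S H\,da~. $$
Here $S=\dr N$ is smooth and possibly disconnected, with induced metric $I$,
area form $da$ and outward unit normal $\nu$. Its shape operator is
$B=\nabla\nu$, and $H=\tr B$. Our purpose is to give a simpler proof of the
main result of \cite{KS}, which is the variation formula for $W$ together with
its consequences on Teichm\"uller space.

\paragraph{The variation formula.}

With $E$ denoting the identity, the data at infinity of $S$ are
$$ I^*=\tfrac12 I\big((E+B)\cdot,(E+B)\cdot\big),\qquad
B^*=(E+B)^{-1}(E-B),\qquad \II^*=I^*(B^*\cdot,\cdot),\qquad H^*=\tr B^*~. $$
We write $da^*$, $K^*$ and $\langle\,,\rangle$ for the area form, the curvature
and the inner product on tensors defined by $I^*$. The traceless part
$\II^*_0$ of $\II^*$ is the real part of a smooth quadratic differential $q$ on
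$(S,I^*)$. We prove in Theorem \ref{thm:var} that, under any variation of the
hyperbolic metric of $N$,
\begin{equation}\label{main1}
\delta W=-\frac14\int_S\Big\langle\delta\II^*-\frac{H^*}2\delta I^*,I^*\Big\rangle da^*
=-\frac14\int_S\big(\delta H^*+\langle\delta I^*,\II^*_0\rangle\big)\,da^*~.
\end{equation}

\paragraph{The K\"ahler potential.}

Suppose that all components of the conformal boundary $\dr_\infty M$ have genus
at least $2$, and let $\cT$ be the product of their Teichm\"uller spaces.
Normalizing $I^*$ to be hyperbolic turns $W$ into a function $W_M$ on $\cT$
(Definition \ref{df:WM}). Then $q$ is the Schwarzian derivative of the map which
uniformizes $\dr_\infty M$, and pairing it with Beltrami differentials gives a
$(1,0)$-form $\Theta(\mu)=\int q\mu$ on $\cT$. We prove in Theorem
\ref{thm:kahler} that
\begin{equation}\label{main2}
dW_M=-\re\Theta,\qquad d\Theta=-i\,\omega_{WP},\qquad
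2i\,\dr\db W_M=\omega_{WP}~,
\end{equation}
where $\omega_{WP}$ is the Weil--Petersson form. The K\"ahler statement of
\cite{KS} is the restriction of the last formula to a Bers slice. McMullen's
reciprocity \cite{McM} and the maximality of $W$ at the hyperbolic metric follow
in a few lines. We leave aside the separate results of \cite{KS} on duality and
positivity.

\paragraph{Earlier proofs.}

Formulas (\ref{main2}) go back to the work of Zograf and Takhtajan \cite{ZT} and
of Takhtajan and Teo \cite{TT} on the Liouville action, which is identified with
the renormalized volume in \cite{K1,TT}. Krasnov and Schlenker start from the
Schl\"afli formula of \cite{RS}, and reach (\ref{main1}) by differentiating the
nonlinear change of variables $(I,B)\mapsto(I^*,B^*)$. They then use reciprocity
to reduce the K\"ahler property to a computation at Fuchsian manifolds.
Bridgeman and Bromberg \cite{BB} condense the change of variables into one
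lemma, proved with the Cayley--Hamilton theorem.

Guillarmou and Moroianu \cite{GM} prove (\ref{main2}) for general $M$. They
renormalize the Chern--Simons invariant, construct a line bundle over $\cT$ of
which its exponential is a section, and find the curvature of this bundle by
integrating a Pontryagin form over the fibers of the Teichm\"uller curve. Loustau
\cite{Lo} obtains the formula for $d\Theta$ on generalized Bers slices, and
reciprocity, from the symplectic geometry of the character variety. There
$\omega_{WP}$ enters through a theorem of Goldman \cite{Go}.

\paragraph{The argument by moving frames.}

We use a single identity, equation (\ref{key}) below. Its first application
gives $\delta W$ and its second gives $d\Theta$. In both cases the boundary term
is evaluated in a frame adapted to $S$, where the data at infinity are the
coordinates of a $\C^3$-valued 1-form in a fixed basis containing two null
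vectors. This change of basis commutes with $\delta$, so no change of variables
has to be differentiated.

The proof assumes neither the Schl\"afli formula nor Goldman's theorem. It does
not pass through the Fuchsian locus, and it needs no Chern--Simons invariant,
line bundle or renormalized integral. Beyond elementary differential geometry we
quote only the two classical facts, stated in Section 2, which give a meaning to
(\ref{main2}). The surfaces which define $W_M$ are constructed in the appendix.

\paragraph{Sources of the ideas.}

The works closest to ours are \cite{GM} and \cite{Lo}. The flat complex
connection $\zeta$ used below is classical \cite{Yo,Wi} and is central in
\cite{GM}. Its relation with $W$ is pointed out in \cite{KS}, following
\cite{K2}; see also \cite{Lee}. Of the two formulas in Lemma \ref{lm:stokes},
the first is a form of the Schl\"afli formula. The second is the well-known fact
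that flat connections which extend over a 3-manifold are isotropic for Goldman's
symplectic form. Labourie, Toulisse and Wang \cite{LTW} treat an anti-de Sitter
$W$-volume with differential forms on the unit tangent bundle. The surfaces in
the appendix are due to Epstein \cite{E1}, and their description by matrices
follows Dumas \cite{Du}. Our contribution is the short derivation of
(\ref{main1}) and (\ref{main2}) from (\ref{key}).

\section{Preliminaries}

From here until Theorem \ref{thm:var}, $N$ is any compact oriented hyperbolic
3-manifold with smooth boundary $S$ on which $E+B$ is positive definite. This
holds in particular when $S$ is convex.

\paragraph{The structure equations.}

For triples $a,b$ of differential forms we write $a\cdot b=\sum a_k\wedge b_k$
and $(a\times b)_k=\sum\epsilon_{klm}\,a_l\wedge b_m$. On triples of 1-forms,
$a\times b$ is symmetric, and so is $a\cdot(b\times c)=(a\times b)\cdot c$ in
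its three arguments.

Let $(e_1,e_2,e_3)$ be a local positive orthonormal frame, with dual coframe
$\theta=(\theta_1,\theta_2,\theta_3)$. Define
$\omega=(\omega_1,\omega_2,\omega_3)$ by $\nabla e_3=\omega_2e_1-\omega_1e_2$ and
its cyclic permutations. In curvature $-1$, Cartan's structure equations are
$d\theta=-\omega\times\theta$ and
$d\omega=\frac12(\theta\times\theta-\omega\times\omega)$. They are the imaginary
and real parts of
\begin{equation}\label{MC}
d\zeta=-\tfrac12\,\zeta\times\zeta,\qquad\text{where }\zeta=\omega+i\theta~.
\end{equation}
We only use \emph{adapted} frames, those with $e_3=\nu$ along $S$. After
pull-back to $S$ we then have
\begin{equation}\label{adapted}
\theta_3=0,\qquad B=\omega_2e_1-\omega_1e_2,\qquad H\,da=\omega\cdot\theta~.
\end{equation}

\paragraph{Frames in a family of metrics.}

Let $g_t$ be a smooth family of hyperbolic metrics on $N$, with $t$ near $0$ in
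$\R^n$. The symbols $\delta,\delta'$ denote partial derivatives in $t$. Choose a
smooth family of bundle isometries $U_t:(TN,g_0)\to(TN,g_t)$ with $U_0=E$ and
$U_t\nu_0=\nu_t$. To do so, pick any such family along $S$, extend it to a family
of endomorphisms of $TN$ equal to $E$ at $t=0$, and take the isometric factor in
the polar decomposition.

For $g_t$ we use the images under $U_t$ of the adapted frames of $g_0$. Two such
frames differ by an $SO(3)$-valued function independent of $t$. This function
rotates $\theta$, and it rotates $\omega$ and adds to it a term independent of
$t$. Thus $\theta$, $\delta\theta$ and $\delta\omega$ are merely rotated, and
their dot products are globally defined on $N$.

\paragraph{Teichm\"uller space.}

Section 6 uses the following standard facts \cite{AB,Ah,Ma,Tr}.
\begin{itemize}
\item[(T1)] Each $c\in\cT$ is the marked conformal boundary of a convex
co-compact quasiconformal deformation $M_c$ of $M$, which depends smoothly on
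$c$. That is, locally on $\cT$ the manifolds $M_c\cup\dr_\infty M_c$ can be
identified with a fixed one so that their charts into $H^3\cup\C P^1$, and the
conformal hyperbolic metric $h_c$ of $\dr_\infty M_c$, are smooth in $c$.
\item[(T2)] The complex vector space $T_c\cT$ is the space of smooth Beltrami
differentials modulo those of the form $\db X$, with $X$ a vector field. Each
class has a unique \emph{harmonic} representative $\bar Q/h_c$, with $Q$ a
holomorphic quadratic differential.
\end{itemize}
The Weil--Petersson form is defined on harmonic representatives by
$\omega_{WP}(\mu,\mu')=\im\int\bar\mu\mu'\,da_{h_c}$. In a conformal coordinate
$z=x+iy$, the product $q\mu$ stands for the 2-form $q(z)\mu(z)\,dx\wedge dy$.

\section{Two applications of Stokes' theorem}

The next lemma is the only computation that takes place in the interior of $N$.

\begin{lemma}\label{lm:stokes}
For any smooth family of hyperbolic metrics on $N$,
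$$ \int_S\delta\omega\cdot\theta=2\,\delta V(N)\qquad\text{and}\qquad
\int_S\delta\zeta\cdot\delta'\zeta=0~. $$
\end{lemma}

\begin{proof}
Differentiating (\ref{MC}) gives $d\,\delta\zeta=-\zeta\times\delta\zeta$. By the
symmetry of the triple product, every triple $\xi$ of 1-forms therefore satisfies
\begin{equation}\label{key}
d(\delta\zeta\cdot\xi)=-\,\delta\zeta\cdot(d\xi+\zeta\times\xi)~.
\end{equation}
For $\xi=\theta$ the last factor is $i\,\theta\times\theta$, so the real part of
(\ref{key}) reads
$$ d(\delta\omega\cdot\theta)=\delta\theta\cdot(\theta\times\theta)
=2\,\delta(\theta_1\wedge\theta_2\wedge\theta_3)~. $$
For $\xi=\delta'\zeta$ the last factor is zero. In both cases, integrate over
$N$.
\end{proof}

\section{The data at infinity}

\paragraph{A null basis.}

From now on all forms are pulled back to $S$, so that $\zeta_3=\omega_3$ is real.
Put
\begin{equation}\label{ab}
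\alpha=\frac{\zeta_1+i\zeta_2}{i\sqrt2},\qquad
\beta=\frac{\zeta_1-i\zeta_2}{i\sqrt2}~.
\end{equation}
Since the coefficients are constant,
\begin{equation}\label{null}
\begin{aligned}
\delta\zeta\cdot\zeta&=\delta\omega_3\wedge\omega_3
-\delta\alpha\wedge\beta-\delta\beta\wedge\alpha~,\\
\delta\zeta\cdot\delta'\zeta&=\delta\omega_3\wedge\delta'\omega_3
-\delta\alpha\wedge\delta'\beta-\delta\beta\wedge\delta'\alpha~.
\end{aligned}
\end{equation}
Rotating the frame about $\nu$ by an angle $\tau$ replaces
$(\alpha,\beta,\omega_3)$ by $(e^{-i\tau}\alpha,e^{i\tau}\beta,\omega_3+d\tau)$.
All integrands below are unchanged by this when $\tau$ is independent of $t$, so
they are globally defined.

\begin{lemma}\label{lm:inf}
The form $\alpha$ is of type $(1,0)$ for $I^*$, with $I^*=|\alpha|^2$ and
$\bar\alpha\wedge\alpha=2i\,da^*$. There is a $(1,0)$-form $\psi$ such that
$$ \beta=\tfrac12H^*\bar\alpha+\psi,\qquad q=\alpha\psi~. $$
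Moreover $d\alpha=-i\omega_3\wedge\alpha$ and $H^*=-K^*$.
\end{lemma}

\begin{proof}
Let $\sigma=\theta_1+i\theta_2$, so that $I=|\sigma|^2$. By (\ref{adapted}),
$\sigma\circ B=\omega_2-i\omega_1$, and (\ref{ab}) becomes
\begin{equation}\label{EB}
\sqrt2\,\alpha=\sigma\circ(E+B),\qquad \sqrt2\,\beta=\bar\sigma\circ(E-B)~.
\end{equation}
As $\det(E+B)>0$, this proves the first assertion. It also gives
$\beta=\bar\alpha\circ B^*$. The traceless part $B^*_0$ of $B^*$ is self-adjoint
for $I^*$, hence antilinear. So $\psi=\bar\alpha\circ B^*_0$ is of type $(1,0)$,
and $\II_0^*=\re(\alpha\psi)$.

Equation (\ref{MC}) gives $d\alpha=-i\omega_3\wedge\alpha$ and
$d\omega_3=i\alpha\wedge\beta=H^*da^*$. The first of these says that $\omega_3$
is the Levi-Civita connection form of $I^*$, whence $d\omega_3=-K^*da^*$.
\end{proof}

\paragraph{The Beltrami differential of a variation.}

Write $\delta\alpha=u\alpha+m\bar\alpha$. The function $u$ and the Beltrami
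differential $\mu=m\bar\alpha/\alpha$ are globally defined, and $\mu$ is the
variation of the conformal class of $I^*$. If $\psi=s\alpha$, then
$q\mu=sm\,da^*$, $\II^*_0=\re(s\alpha^2)$ and
$\delta I^*=2\re(u)I^*+2\re(\bar m\alpha^2)$. Therefore
\begin{equation}\label{qmu}
\delta\alpha\wedge\psi=2i\,q\mu,\qquad
\langle\delta I^*,\II^*_0\rangle\,da^*=4\re(q\mu)~.
\end{equation}

\section{The variation of the $W$-volume}

\paragraph{The formula at infinity.}

We now use the first half of Lemma \ref{lm:stokes}.

\begin{thm}\label{thm:var}
Formula (\ref{main1}) holds for every smooth family of hyperbolic metrics on $N$
with $E+B$ positive definite. Equivalently,
\begin{equation}\label{var}
\delta W=-\frac14\int_S\delta H^*\,da^*-\re\int_Sq\mu~.
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lm:stokes}, (\ref{adapted}) and (\ref{null}),
$$ 4\,\delta W=\int_S\big(2\,\delta\omega\cdot\theta-\delta(\omega\cdot\theta)\big)
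=\int_S\im(\delta\zeta\cdot\zeta)
=-\int_S\im(\delta\alpha\wedge\beta+\delta\beta\wedge\alpha)~. $$
Differentiating $\psi\wedge\alpha=0$ gives
$\delta\psi\wedge\alpha=\delta\alpha\wedge\psi=2i\,q\mu$. Substituting
$\beta=\frac12H^*\bar\alpha+\psi$, we get
$$ \delta\alpha\wedge\beta+\delta\beta\wedge\alpha
=H^*\re(\delta\alpha\wedge\bar\alpha)+i\,\delta H^*da^*+4i\,q\mu~. $$
The first term on the right is real, and (\ref{var}) follows. By (\ref{qmu}) this
is the second expression in (\ref{main1}). It equals the first because
$\delta H^*=\langle\delta\II^*,I^*\rangle-\langle\delta I^*,\II^*\rangle$.
\end{proof}

\paragraph{The $W$-volume of a conformal metric.}

We return to a convex co-compact manifold $M$. Let $h$ be a conformal metric on
$\dr_\infty M$, and let $\chi=\chi(\dr_\infty M)$. For large $\rho$, Proposition
\ref{pr:eps} provides a convex domain $N_\rho$ with $I^*=e^{2\rho}h$, where
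$\dr N_\rho$ is identified with $\dr_\infty M$ along the normal rays. When $\rho$
varies we have $\mu=0$ and $\delta H^*=-\delta K^*=2K^*$. By (\ref{var}) and the
Gauss--Bonnet formula, $\frac{d}{d\rho}W(N_\rho)=-\pi\chi$.

\begin{df}\label{df:WM}
We set $W(M,h)=W(N_\rho)+\pi\rho\chi$, for any large $\rho$. If all components of
$\dr_\infty M$ have genus at least $2$, we set $W_M(c)=W(M_c,h_c)$ for $c\in\cT$.
\end{df}

This agrees with the renormalized volume up to a constant. Indeed, the Gauss
equation gives $H-2=K-\det(E-B)$, where $K$ is the curvature of $I$. On
$\dr N_\rho$ we have $\det(E-B)\,da=2\det B^*\,da^*=O(e^{-2\rho})\,da_h$ by
Proposition \ref{pr:eps}. So $\int(H-2)\,da\to2\pi\chi$, and
$$ \lim_{\rho\to\infty}\Big(V(N_\rho)-\tfrac12\operatorname{Area}(\dr N_\rho)
+\pi\rho\chi\Big)=W(M,h)+\tfrac\pi2\chi~. $$

\paragraph{Conformal variations.}

The next statement is not used later. It is proved locally in \cite{KS}, and the
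global version can be found in \cite{GMS,BB}.

\begin{cor}
If $h$ is hyperbolic, it is the unique maximum of $W(M,\cdot)$ among the
conformal metrics of the same area.
\end{cor}

\begin{proof}
Along $e^{2tw}h$ we have $\mu=0$ and $H^*da^*=(1+t\Delta w)\,da_h$, where
$\Delta=\operatorname{div}\operatorname{grad}$ for $h$. The integral of this form
is constant, so (\ref{var}) gives $\delta W=\frac12\int wH^*da^*$. Integrating in
$t$,
$$ W(M,e^{2w}h)-W(M,h)=\frac14\int\big(2w-|dw|^2\big)\,da_h~. $$
If the areas agree then $\int2w\,da_h\le\int(e^{2w}-1)\,da_h=0$, with equality
only for $w=0$.
\end{proof}

\section{The renormalized volume on Teichm\"uller space}

\paragraph{The K\"ahler potential.}

For the domains $N_\rho$ defined by $(M_c,h_c)$, Proposition \ref{pr:eps} shows
that $q=\cS(f)$, where $f$ is a local conformal isometry from
$(\dr_\infty M_c,h_c)$ to the Poincar\'e disk. In particular $q$ is holomorphic
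and independent of $\rho$, so $\Theta(\mu)=\int q\mu$ is a well-defined
$(1,0)$-form on $\cT$. (In \cite{KS} the Schwarzian is taken of the inverse map,
which changes its sign.) The second half of Lemma \ref{lm:stokes} computes
$d\Theta$.

\begin{thm}\label{thm:kahler}
Let $M$ be convex co-compact, with all components of $\dr_\infty M$ of genus at
least $2$. Then $dW_M=-\re\Theta$ and $d\Theta=-i\,\omega_{WP}$ on $\cT$.
Consequently $2i\,\dr\db W_M=\omega_{WP}$.
\end{thm}

\begin{proof}
Let $c(t)$ be a smooth two-parameter family in $\cT$, with partial derivatives
$v,v'$. Fix a large $\rho$. By (T1) and Proposition \ref{pr:eps}, the domains
$N_\rho\subset M_{c(t)}$ give a smooth family of metrics $g_t$ on a fixed manifold
$N$, with $I^*=e^{2\rho}h_{c(t)}$. Its Beltrami differentials $\mu,\mu'$
represent $v,v'$. Here $H^*=-K^*=e^{-2\rho}$ is constant, so (\ref{var}) says
that $dW_M=-\re\Theta$.

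By (\ref{qmu}), $2i\,\Theta(v)=\int_S\delta\alpha\wedge\psi$ for all $t$, and
likewise for $v'$. The second derivatives of $\alpha$ cancel in
$d\Theta(v,v')=\delta(\Theta(v'))-\delta'(\Theta(v))$, which leaves
$$ 2i\,d\Theta(v,v')
=-\int_S(\delta\alpha\wedge\delta'\psi+\delta\psi\wedge\delta'\alpha)~. $$
Substitute $\psi=\beta-\frac12H^*\bar\alpha$. By (\ref{null}) and
$\int_S\delta\zeta\cdot\delta'\zeta=0$, the result is
\begin{equation}\label{dTheta}
2i\,d\Theta(v,v')=\int_SH^*\re(\delta\alpha\wedge\delta'\bar\alpha)
-\int_S\delta\omega_3\wedge\delta'\omega_3~.
\end{equation}

We evaluate the right-hand side at $t=0$, writing
$\delta\alpha=u\alpha+m\bar\alpha$ and $\delta'\alpha=u'\alpha+m'\bar\alpha$.
Pulling back $g_t$ by diffeomorphisms of $N$, equal to the identity at $t=0$,
adds arbitrary terms $\db X,\db X'$ to $\mu,\mu'$. By (T2) we may thus assume that
$\mu$ and $\mu'$ are harmonic. Composing $U_t$ along $S$ with a rotation about
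$\nu$, by an angle linear in $t$, adds arbitrary imaginary functions to $u,u'$. We
may thus also assume that $u$ and $u'$ are real. Now
$$ \delta\alpha\wedge\delta'\bar\alpha=2i\,(m\bar m'-uu')\,da^* $$
has real part $2\im(\bar mm')\,da^*$. Since $H^*da^*$ is the hyperbolic area
form, the first integral in (\ref{dTheta}) is $2\,\omega_{WP}(v,v')$.

It remains to show that the second integral vanishes. Let
$D=d+i\omega_3\wedge{}$, so that $D\alpha=0$ by Lemma \ref{lm:inf}. If
$\alpha=a\,dz$ in a conformal coordinate, this means that $da/a+i\omega_3$ is of
type $(1,0)$. Harmonicity means that $m\bar\alpha=\overline{Q\,dz}/\bar a$ for a
holomorphic function $Q$. Hence
$$ D(m\bar\alpha)=-\overline{(da/a+i\omega_3)}\wedge m\bar\alpha=0~, $$
both factors being of type $(0,1)$. Differentiating $D\alpha=0$ now gives
$$ (du+i\,\delta\omega_3)\wedge\alpha=0~. $$
So $du+i\,\delta\omega_3$ is a multiple of $\alpha$, and so is
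$du'+i\,\delta'\omega_3$. Their wedge product vanishes, and taking its real part
gives $\delta\omega_3\wedge\delta'\omega_3=du\wedge du'$, which is exact. This
proves that $d\Theta=-i\,\omega_{WP}$.

Finally $\dr W_M=-\frac12\Theta$, because $\Theta$ is of type $(1,0)$. Thus
$\dr\db W_M=-d\,\dr W_M=-\frac i2\,\omega_{WP}$.
\end{proof}

\paragraph{Reciprocity.}

Since $\re\Theta$ is exact, its graph is Lagrangian in $T^*\cT$, which is the
symplectic formulation of Kleinian reciprocity. When $M$ is quasi-Fuchsian we
have $\cT=\cT_-\times\cT_+$ and $q=(q_-,q_+)$, and we recover the following
theorem of McMullen \cite{McM}.

\begin{cor}
For $\mu_\pm\in T_{c_\pm}\cT_\pm$, let $\dr_{\mu_\pm}q_\mp$ be the derivative of
$q_\mp$ in the direction $\mu_\pm$, with $c_\mp$ fixed. Then
$$ \int(\dr_{\mu_-}q_+)\,\mu_+=\int(\dr_{\mu_+}q_-)\,\mu_-~. $$
\end{cor}

\begin{proof}
The difference of the two sides is $d\Theta(\mu_-,\mu_+)$. It vanishes because
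the two factors of $\cT$ are orthogonal for $\omega_{WP}$.
\end{proof}

\appendix

\section{Appendix: Epstein surfaces and the Schwarzian derivative}

The Gauss map of a convex domain in $M$ sends a boundary point to the endpoint of
its outward normal ray. We write
$\cS(f)=\big((f''/f')'-\frac12(f''/f')^2\big)dz^2$, where $z$ is an affine
coordinate on $\C P^1=\dr_\infty H^3$, used as a local coordinate on
$\dr_\infty M$.

\begin{prop}[Epstein]\label{pr:eps}
Let $M$ be convex co-compact, and let $h=e^\phi|dz|^2$ be a smooth conformal
metric on $\dr_\infty M$. For large $\rho$ there is a unique compact convex domain
$N_\rho\subset M$ with smooth boundary whose Gauss map is an
orientation-preserving isometry from $I^*$ to $e^{2\rho}h$. It depends smoothly
on $(M,h,\rho)$. The surfaces $\dr N_\rho$ form an equidistant foliation near
infinity, and on them
$$ B^*=O(e^{-2\rho}),\qquad q=\big(\phi_{zz}-\tfrac12\phi_z^2\big)\,dz^2~. $$
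If $h$ is the pull-back of the Poincar\'e metric of the disk by a locally defined
holomorphic map $f$, then $q=\cS(f)$.
\end{prop}

\begin{proof}
We use the upper half-space $\{(z,\eta):\eta>0\}$, oriented by the frame
$(\dr_x,\dr_y,-\dr_\eta)$ at $(0,1)$. Identify $F\in PSL_2(\C)$ with the image
under $F$ of this frame. The ray directed by $e_3$ then ends at $F(0)$. The forms
$\zeta,\alpha,\beta$ make sense for any smooth family $F$ of frames, and
$$ F^{-1}dF=\begin{pmatrix}i\zeta_3/2&\alpha/\sqrt2\\
\beta/\sqrt2&-i\zeta_3/2\end{pmatrix}~. $$
Both sides are left invariant, so it is enough to check this at the identity,
along three subgroups with complex parameter $b$. For $z\mapsto e^bz$ we have
$i\zeta_3=db$ and $\alpha=\beta=0$. The subgroups $z\mapsto z+b$ and
$z\mapsto z/(1+bz)$ move the frame along horospheres, with $\zeta_3=0$ and with
$(\sigma,B)=(db,E)$ and $(d\bar b,-E)$ respectively. For these the formula
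follows from (\ref{EB}).

Up to a rotation about $e_3$, a frame with $F(0)=z$ can be written uniquely as
$$ F=\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\p&1\end{pmatrix}
\begin{pmatrix}r^{1/2}&0\\0&r^{-1/2}\end{pmatrix},\qquad p\in\C,\quad r>0~. $$
Computing $F^{-1}dF$ gives
$$ \alpha=\sqrt2\,dz/r,\qquad \beta=\sqrt2\,r\,(dp-p^2dz),\qquad
i\zeta_3=2p\,dz+dr/r~. $$
An adapted frame of the required surface, regarded as a function of $z$, must
satisfy $|\alpha|^2=e^{2\rho}h$ and $\theta_3=0$. These two equations have the
unique solution
$$ r=\sqrt2\,e^{-\rho-\phi/2},\qquad p=\phi_z/2~. $$
With $\varepsilon=e^{-\rho}$, the base point of this frame is
$$ \Big(z+\frac{r^2\bar p}{1+r^2|p|^2},\ \frac r{1+r^2|p|^2}\Big)
=\big(z,\sqrt2\,e^{-\phi/2}\varepsilon\big)+O(\varepsilon^2)~. $$
The two equations are M\"obius invariant, so by uniqueness the base points define
a smooth map $\dr_\infty M\times[0,\varepsilon_0)\to M\cup\dr_\infty M$. At
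$\varepsilon=0$ it is the identity and has invertible differential. By
compactness it is a collar for small $\varepsilon_0$, locally uniformly in
$(M,h)$, and it depends smoothly on $(M,h)$. Let $N_\rho$ be the complement of
the part $\varepsilon<e^{-\rho}$ of this collar.

Since $\theta_3=0$, the vector $e_3$ is normal to $\dr N_\rho$. Increasing $\rho$
moves each frame along the geodesic directed by $e_3$ at unit speed, so $e_3$
points outward and the surfaces are equidistant. The forms $\alpha$ and $\beta$
scale as $e^\rho$ and $e^{-\rho}$. By (\ref{EB}), $B^*=O(e^{-2\rho})$ and
$B\to E$, so the surfaces are convex for large $\rho$. By Lemma \ref{lm:inf}, the
Gauss map $z$ is an orientation-preserving isometry, and $q$ is the $(2,0)$-part
of $\alpha\beta$:
$$ q=2(p_z-p^2)\,dz^2=\big(\phi_{zz}-\tfrac12\phi_z^2\big)\,dz^2~. $$

Finally, suppose that $e^\phi=4|f'|^2/(1-|f|^2)^2$, so that
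$\phi_z=f''/f'+2\bar ff'/(1-|f|^2)$. Composing $f$ with an automorphism of the
disk changes neither $\phi$ nor $\cS(f)$, so we may assume that $f$ vanishes at a
given point. At that point $\phi_z=f''/f'$ and $\phi_{zz}=(f''/f')'$, and hence
$q=\cS(f)$.
\end{proof}

\end{document}
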